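# A short proof of the McDiarmid–Müller theorem on the chromatic number of random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take independent points $X_1,\dots,X_n\in\mathbb R^d$ with a common bounded density, and let $G_n$ join two of them when their distance, in a fixed norm, is at most $r=r(n)\to0$. McDiarmid and Müller found the almost sure asymptotics of the chromatic number $\chi(G_n)$ in each range of $r$, including the critical range $nr^d=\Theta(\ln n)$. They also showed that its ratio to the clique number has a sharp threshold in that range, unless the unit ball has packing density 1. We give short proofs of both results in full generality. The starting point is to express their limiting constant through a minimum over a Chernoff parameter. One pair of tail estimates then covers the sparse, critical and dense ranges together, and the threshold reduces to two elementary inequalities.

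## 1. Introduction and statement of results

We first set up the model and state the theorems of McDiarmid and Müller [8] that we shall reprove. We then define the limiting functions, state a uniform estimate behind the limit laws, and describe which parts of the argument are inherited and which are different.

### 1.1 Definitions and notation

Fix a dimension $d$ and a norm $\|\cdot\|$ on $\mathbb R^d$, with open unit ball $B$. The graph $G(x_1,\dots,x_n;r)$ has vertex set $\{1,\dots,n\}$ and an edge $ij$ whenever $i\ne j$ and $\|x_i-x_j\|\le r$. Let $X_1,X_2,\dots$ be independent points with a common density $f$, whose essential supremum $\sigma$ is finite. Given any positive sequence $r=r(n)\to0$, put
$$G_n=G(X_1,\dots,X_n;r),\qquad \lambda=\sigma nr^d,\qquad \tau=\lambda/\ln n .$$

Let $N(K)$ be the largest number of disjoint translates of $B$ with centres in $(0,K)^d$. The packing density is $\delta=\lim_{K\to\infty}N(K)\operatorname{vol}(B)/K^d\in(0,1]$. Two volumes recur throughout:
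$$w_0=\frac{\operatorname{vol}(B)}{2^d},\qquad w_1=\frac{\operatorname{vol}(B)}{2^d\delta}.$$

We write $\chi$ and $\omega$ for the chromatic and clique numbers. The fractional chromatic number $\chi_f$ is the least total of nonnegative weights on stable sets such that every vertex is covered with weight at least 1. Thus $\omega\le\chi_f\le\chi$.

A statement holds *eventually* if, with probability one, it is true for all but finitely many $n$. We write $a\ll b$ for $a=o(b)$.

### 1.2 Main results

The functions $f_\chi$ and $f_\omega$ are defined in Section 1.3. The main theorem of [8] is the following.

**Theorem 1.1.**

1. *If $nr^d\le n^{-\alpha}$ for a fixed $\alpha>0$, then eventually $\chi(G_n)\in\{k(n),k(n)+1\}$, where $k(n)=\big\lfloor\,\big|\frac{\ln n}{\ln(nr^d)}\big|+\frac12\big\rfloor$.*
2. *If $n^{-\varepsilon}\ll nr^d\ll\ln n$ for every $\varepsilon>0$, then $\chi(G_n)\sim\ln n\big/\ln\big(\frac{\ln n}{nr^d}\big)$ a.s.*
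3. *If $\tau\to t\in(0,\infty)$, then $\chi(G_n)\sim f_\chi(t)\,\sigma nr^d$ a.s. The function $f_\chi$ is determined by $d$ and the norm. It is continuous and non-increasing, with limit $\infty$ at $0$ and limit $w_1$ at $\infty$.*
4. *If $nr^d\gg\ln n$, then $\chi(G_n)\sim w_1\,\sigma nr^d$ a.s.*

Before [8], McDiarmid [7] had treated the Euclidean plane and Penrose [9] general norms. They obtained part 2 with convergence in probability. In part 4, Penrose's upper bound involved the lattice packing density in place of $\delta$. Both left part 3 open. The corresponding result for cliques is largely due to Penrose [9], and appears in this generality in [8].

**Theorem 1.2.** *Theorem 1.1 remains true when $\chi,f_\chi,w_1$ are replaced by $\omega,f_\omega,w_0$. Moreover $f_\omega$ is strictly decreasing.*

The next two results of [8] compare the two parameters.

**Theorem 1.3.** *If $\delta=1$ then $f_\chi=f_\omega$. If $\delta<1$, there is $t_0\in(0,\infty)$ such that the continuous function $f_\chi/f_\omega$ equals 1 on $(0,t_0]$ and is strictly increasing on $[t_0,\infty)$.*

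**Theorem 1.4.** *For every sequence $r\to0$, almost surely*
$$\frac{\chi(G_n)}{\omega(G_n)}\sim\frac{f_\chi(\tau)}{f_\omega(\tau)}\qquad\text{and}\qquad\frac{\chi(G_n)}{\chi_f(G_n)}\to1 .$$

Together these give the sharp threshold when $\delta<1$. Almost surely, $\chi(G_n)/\omega(G_n)\to1$ if $\limsup\tau\le t_0$, while $\liminf\chi(G_n)/\omega(G_n)>1$ if $\liminf\tau>t_0$.

### 1.3 The weighted integral and the limiting functions

These definitions are those of [8]. Put $H(x)=x\ln x-x+1$. Let $\varphi:\mathbb R^d\to[0,1]$ be measurable with $0<\int\varphi<\infty$, and let $t>0$. The *weighting value* $s(\varphi,t)$ is the unique $s>0$ with $\int H(e^{s\varphi})=1/t$. For this $s$, the *weighted integral* is
$$\xi(\varphi,t)=\int\varphi e^{s\varphi}.$$
If $\int\varphi=0$ we set $\xi(\varphi,t)=0$. For the indicator of a set of volume $w>0$, the weighted integral is
$$c(w,t)=we^s,\qquad\text{where } s>0\text{ solves } wH(e^s)=1/t. \tag{1}$$

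A set is *well-spread* if its points are at pairwise distances greater than 1. A measurable function $\varphi\ge0$ is *feasible* if its sum over each well-spread set is at most 1. Let $\mathcal F$ be the class of feasible functions. Its members take values in $[0,1]$ and are integrable (Lemma 2.2). One of them is the indicator $\varphi_0$ of $\frac12B$. Now define
$$f_\chi(t)=\sup_{\varphi\in\mathcal F}\xi(\varphi,t),\qquad f_\omega(t)=\xi(\varphi_0,t)=c(w_0,t).$$

### 1.4 A uniform estimate

We derive the limit laws from one estimate, which needs no assumption on how fast $r$ tends to 0.

**Theorem 1.5.** *For each $\varepsilon>0$ there is a constant $C$ such that eventually*
$$(1-\varepsilon)\lambda f_\chi(\tau)-C\le\chi_f(G_n)\le\chi(G_n)\le(1+\varepsilon)\lambda f_\chi(\tau)+C,$$
$$(1-\varepsilon)\lambda f_\omega(\tau)-C\le\omega(G_n)\le(1+\varepsilon)\lambda f_\omega(\tau)+C.$$

The constant $C$ matters only when $nr^d$ is polynomially small. That range is covered by the following result of [8].

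**Proposition 1.6.** *Fix $\alpha>0$. Eventually, if $nr^d\le n^{-\alpha}$ then $\chi(G_n)=\omega(G_n)\in\{k(n),k(n)+1\}$.*

### 1.5 Plan of proofs

As in [8], we compare $\chi(G_n)$ with the weighted counts
$$Z_\varphi(x)=\sum_{i=1}^n\varphi\Big(\frac{X_i-x}{r}\Big).$$
The original proof, the only earlier one known to us, rests on a limit theorem for the scan statistic $\sup_xZ_\varphi(x)$. That theorem needs regularity conditions on $\varphi$, approximation by simple functions, thickened level sets and a randomly shifted grid. The sparse, critical and dense ranges each receive their own argument. We avoid it by means of three observations.

- The weighted integral is an optimised Chernoff bound (Lemma 2.1). The properties of $\xi$ that we need can be read off from this formula.
- Colouring requires an upper bound on $Z_\varphi(x)$ only for $x$ in a fixed grid. A union bound over the sample points supplies it for all $r$ at once (Lemma 3.1).
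- Exponential tilting gives the matching lower bound directly for measurable $\varphi$ (Lemma 3.3).

Sections 2–4 prove Theorems 1.1 and 1.2. Section 5 proves Theorem 1.3, again from Lemma 2.1. It needs neither a probabilistic localisation nor the existence of a maximiser in $\mathcal F$, both of which are used in [8]. Section 6 deduces Theorem 1.4.

Several ingredients come from [8] and are proved again here. Lemmas 2.2, 2.3, 3.2 and 4.1 are versions of its Lemmas 5.3, 5.10, 3.1 and 5.2. In particular, colouring by linear programming in shifted windows is the idea of McDiarmid and Müller; see [3] for related work on weighted colouring. They also use Poissonisation and subsequences. Lemma 5.1 borrows their reduction to the values $0,\frac12,1$, and Böröczky's use of the Brunn–Minkowski inequality in their appendix.

The probabilistic tools are classical. The minimum in Lemma 2.1 is of the kind found in the Erdős–Rényi law [2] and in Amemiya's formula for Orlicz norms [4]. The entropy bound in Lemma 3.3 is standard in large deviation theory [1].

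We use without proof linear programming duality, continuity of translation in $L^1$, and basic properties of Poisson processes [5]. For $\omega$ and for Theorem 1.3 we also use the Brunn–Minkowski inequality [6]: nonempty compact sets satisfy $\operatorname{vol}(A+A')^{1/d}\ge\operatorname{vol}(A)^{1/d}+\operatorname{vol}(A')^{1/d}$. Suppose that $A,A'$ are nonempty measurable sets with $\|x-x'\|\le1$ for all $x\in A$, $x'\in A'$. Applying the inequality to the closures of $A$ and $-A'$ gives
$$\operatorname{vol}(A)^{1/d}+\operatorname{vol}(A')^{1/d}\le2w_0^{1/d}. \tag{2}$$
In particular, a set of diameter at most 1 has volume at most $w_0$.

## 2. The weighted integral as a minimum

For integrable $\varphi:\mathbb R^d\to[0,1]$, put $\Lambda_\varphi(s)=\int(e^{s\varphi}-1)$.

**Lemma 2.1.** *We have*
$$\xi(\varphi,t)=\inf_{s>0}\frac{1/t+\Lambda_\varphi(s)}{s}. \tag{3}$$
*If $\int\varphi>0$, the infimum is attained at $s=s(\varphi,t)$.*

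**Proof.** The case $\int\varphi=0$ is clear. Otherwise, differentiation under the integral sign shows that $s\Lambda_\varphi'(s)-\Lambda_\varphi(s)=\int H(e^{s\varphi})$, which increases strictly from 0 to $\infty$. The quotient in (3) has derivative $s^{-2}\big(\int H(e^{s\varphi})-1/t\big)$. It is therefore least at the weighting value, where it equals $\Lambda'_\varphi(s)=\xi(\varphi,t)$. ∎

For $a\ge1$, formula (3) gives at once
$$a^{-1}\xi(\varphi,t)\le\xi(\varphi,at)\le\xi(\varphi,t),\qquad \xi(\varphi(\cdot/a),t)\le a^d\,\xi(\varphi,t). \tag{4}$$
The first pair of inequalities passes to suprema. So $\xi(\varphi,\cdot)$ and $f_\chi$ are continuous and non-increasing. Since $s\varphi\le e^{s\varphi}-1\le(e^s-1)\varphi$, formula (3) also gives
$$\int\varphi\le\xi(\varphi,t)\le c(w,t)\qquad\text{whenever }\int\varphi\le w. \tag{5}$$
By (1), $c(w,t)$ is strictly decreasing in $t$, and $c\ln c\sim1/t$ as $t\downarrow0$. We obtain
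$$c(w,t)\to w\quad(t\to\infty),\qquad c(w,t)\sim\frac1{t\ln(1/t)}\quad(t\downarrow0). \tag{6}$$

**Lemma 2.2.** *We have $\sup_{\varphi\in\mathcal F}\int\varphi=w_1$, and functions of bounded support approach the supremum.*

**Proof.** A largest well-spread subset $S$ of $(0,K)^d$ has $N(2K)$ points. (In an open cube, a slight dilation turns distances $\ge1$ into distances $>1$.) Hence $1_{(0,K)^d}/N(2K)$ is feasible, and its integral tends to $w_1$ as $K\to\infty$.

Conversely, if $\varphi\in\mathcal F$ vanishes outside $[-R,R]^d$, then
$$N(2K)\int\varphi=\int\sum_{v\in S}\varphi(v-x)\,dx\le(K+2R)^d .$$
Letting $K\to\infty$ gives $\int\varphi\le w_1$. Monotone convergence extends this to all of $\mathcal F$. ∎

Combining this with (5), we have
$$\max\{w_1,\,c(w_0,t)\}\le f_\chi(t)\le c(w_1,t). \tag{7}$$
All the properties of $f_\chi$ and $f_\omega$ asserted in Theorems 1.1 and 1.2 now follow. By (6), moreover, $f_\chi/f_\omega$ tends to 1 at $0$ and to $1/\delta$ at $\infty$.

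**Lemma 2.3.** *For each $\varepsilon\in(0,1)$ there are finitely many feasible functions of bounded support such that, for every $t>0$, one of them satisfies $\xi(\varphi,t)>(1-\varepsilon)f_\chi(t)$.*

**Proof.** By (5)–(7), $\varphi_0$ works for all small $t$, and a function from Lemma 2.2 works for all large $t$.

For any other $t$, choose $\varphi\in\mathcal F$ satisfying the inequality. Restricting $\varphi$ to a cube $D$ cannot lower its weighting value $s$, so $\xi(\varphi1_D,t)\ge\int_D\varphi e^{s\varphi}$. Thus $\varphi1_D$ also satisfies the inequality when $D$ is large. By continuity it does so in a neighbourhood of $t$. Compactness finishes the proof. ∎

## 3. Proofs for the weighted counts

### 3.1 The upper bound on a grid

**Lemma 3.1.** *Let $h>0$ and $K\in\mathbb N$. Let $\varphi:\mathbb R^d\to[0,1]$ be measurable and vanish outside $[0,Kh)^d$. For all $n\ge2$, $r>0$ and $\varepsilon>0$,*
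$$\mathbb P\Big(\max_{x\in rh\mathbb Z^d}Z_\varphi(x)>(1+\varepsilon)\lambda\xi(\varphi,\tau)+1\Big)\le K^dn^{-\varepsilon}.$$

**Proof.** We may assume $\int\varphi>0$. Put $s=s(\varphi,\tau)$ and $a=(1+\varepsilon)\lambda\xi(\varphi,\tau)$. Lemma 2.1 gives $sa=(1+\varepsilon)(\ln n+\lambda\Lambda_\varphi(s))$.

If $Z_\varphi(x)>a+1$, then some $X_i$ lies in $x+[0,Khr)^d$, and the other $n-1$ points contribute more than $a$. Fix $i$ and condition on $X_i$. This leaves $K^d$ possible grid points $x$. For each of them, Markov's inequality bounds the probability of such a contribution by
$$e^{-sa}\big(1+\sigma r^d\Lambda_\varphi(s)\big)^{n-1}\le e^{-sa+\lambda\Lambda_\varphi(s)}\le n^{-1-\varepsilon}.$$
Sum over these $x$ and over $i$. ∎

### 3.2 The lower bound

We first find many disjoint windows in which the density is nearly maximal on average.

**Lemma 3.2.** *Given $R>0$ and $\varepsilon\in(0,1)$, there is $\kappa>0$ such that the following holds for all sufficiently small $r$. For every integrable $g\ge0$ vanishing outside $[-R,R]^d$, there are at least $\kappa r^{-d}$ points $x_j$ such that the cubes $x_j+r[-R,R]^d$ are disjoint and*
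$$\int f(x_j+ry)g(y)\,dy\ge(1-\varepsilon)\sigma\int g .$$

**Proof.** Normalise so that $\int g=1$, and let $\bar f(x)=\int f(x+ry)g(y)\,dy$. Then
$$\|\bar f-f\|_1\le\sup_{y\in[-R,R]^d}\|f(\cdot+ry)-f\|_1\to0\qquad(r\to0),$$
uniformly in $g$. The set $\{f>(1-\varepsilon/2)\sigma\}$ has some volume $2v>0$. So for small $r$, the set $\{\bar f\ge(1-\varepsilon)\sigma\}$ has volume at least $v$. Choose the $x_j$ from it greedily. Each choice rules out volume at most $(4Rr)^d$, so $\kappa=v/(4R)^d$ works. ∎

To make the windows independent we Poissonise. Let $n'$ be Poisson with mean $(1-\varepsilon)n$, independent of the $X_i$. Then $\mathbb P(n'>n)=e^{-\Omega(n)}$, and $X_1,\dots,X_{n'}$ form a Poisson process of intensity $(1-\varepsilon)nf$. Its restrictions to disjoint sets are independent. For bounded measurable $\psi$ it satisfies
$$\ln\mathbb E\exp\sum_{i\le n'}\psi(X_i)=(1-\varepsilon)n\int(e^\psi-1)f. \tag{8}$$

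**Lemma 3.3.** *Let $\varphi:\mathbb R^d\to[0,1]$ be measurable with bounded support, and let $\varepsilon\in(0,1)$. Eventually there is a point $x$ with*
$$Z_\varphi(x)\ge(1-\varepsilon)^4\lambda\xi(\varphi,\tau)-2\varepsilon^{-3}.$$

**Proof.** Write $\xi=\xi(\varphi,\tau)$. We need only consider $n$ with $(1-\varepsilon)^4\lambda\xi\ge2\varepsilon^{-3}$.

Put $s=s(\varphi,\tau)$ if $\lambda\le\ln^2n$, and $s=0$ otherwise. Let $g=\varphi e^{s\varphi}$. In the first case $\int g=\xi$. In the second case $\tau>\ln n$, so (5) and (6) give $\int g\ge(1-\varepsilon)\xi$ for large $n$.

Take points $x_j$ from Lemma 3.2 for this $g$, and let $Z_j=\sum_{i\le n'}\varphi((X_i-x_j)/r)$. These variables are independent, and $Z_j\le Z_\varphi(x_j)$ unless $n'>n$. By the Borel–Cantelli lemma, it suffices to show that
$$\mathbb P\big(Z_j<(1-\varepsilon)^4\lambda\xi\text{ for all }j\big) \tag{9}$$
is summable in $n$.

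Fix $j$, and let $u(y)=f(x_j+ry)/\sigma$, so that $0\le u\le1$ almost everywhere. By (8),
$$\Psi(z):=\ln\mathbb Ee^{zZ_j}=(1-\varepsilon)\lambda\int(e^{z\varphi}-1)u .$$
The choice of $x_j$ gives $m:=\Psi'(s)\ge(1-\varepsilon)^3\lambda\xi\ge2\varepsilon^{-3}$. On the event $E=\{Z_j\ge(1-\varepsilon)m\}$ we therefore have $Z_j\ge(1-\varepsilon)^4\lambda\xi$.

If $\lambda>\ln^2n$, one window is enough. Here $m=\mathbb EZ_j=\Omega(\ln^2n)$. The bound $e^{-z}-1\le-z+z^2/2$ for $z\ge0$ gives $\Psi(-\varepsilon)\le-(\varepsilon-\varepsilon^2/2)m$. Markov's inequality now yields $\mathbb P(E^c)\le e^{-\varepsilon^2m/2}$, which is summable.

If $\lambda\le\ln^2n$, let $\mathbb Q$ be the probability measure with density $Y=e^{sZ_j-\Psi(s)}$ relative to $\mathbb P$. Under $\mathbb Q$, the variable $Z_j$ has mean $m$ and variance $\Psi''(s)\le m$. Chebyshev's inequality gives $\mathbb Q(E)\ge1-\varepsilon/2$. By the definition of the weighting value,
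$$\mathbb E_{\mathbb Q}\ln Y=s\Psi'(s)-\Psi(s)=(1-\varepsilon)\lambda\int H(e^{s\varphi})u\le(1-\varepsilon)\ln n .$$
Since $Y\ln Y\ge-1$, it follows that $\mathbb E_{\mathbb Q}(1_E\ln Y)\le(1-\varepsilon)\ln n+1$. Jensen's inequality, applied conditionally on $E$, then gives
$$\mathbb P(E)=\mathbb E_{\mathbb Q}(1_EY^{-1})\ge\mathbb Q(E)\exp\Big(-\frac{(1-\varepsilon)\ln n+1}{\mathbb Q(E)}\Big)\ge\frac{n^{-1+\varepsilon/2}}{2e^2}.$$
There are at least $\kappa r^{-d}\ge\kappa\sigma n/\ln^2n$ windows. Hence (9) is at most $\exp(-\Omega(n^{\varepsilon/2}/\ln^2n))$, which is again summable. ∎

## 4. Proof of Theorems 1.1 and 1.2

### 4.1 A deterministic colouring lemma

**Lemma 4.1.** *Let $\varepsilon\in(0,1)$. There are constants $h,K,C$ and finite families $\Phi_\chi,\Phi_\omega$ of measurable functions $\mathbb R^d\to[0,1]$, vanishing outside $[0,Kh)^d$, with the following properties for both $\pi=\chi$ and $\pi=\omega$.*

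(a) *Every $\varphi\in\Phi_\pi$ satisfies $\xi(\varphi,t)\le(1+2\varepsilon)^df_\pi(t)$ for all $t>0$.*

(b) *For all points $v_1,\dots,v_n$,*
$$\pi(G(v_1,\dots,v_n;1))\le(1+\varepsilon)\max_{\varphi\in\Phi_\pi}\max_{p\in\mathbb Z^d}\sum_i\varphi(v_i-hp)+C.$$

**Proof.** Choose $h$ so that the cells $I_q=hq+[0,h)^d$, $q\in\mathbb Z^d$, have diameter at most $\varepsilon$. Call distinct $q,q'$ *adjacent* if some point of $I_q$ is within distance 1 of some point of $I_{q'}$. Adjacent indices differ by at most some integer $L$ in each coordinate. Choose an integer $K>L$ with $(1+L/K)^d\le1+\varepsilon$, and let $W=\{0,\dots,K-1\}^d$.

*The chromatic number.* Consider the polytope of vectors $y\in[0,1]^W$ whose sum over each stable subset of $W$ is at most 1. Let $\Phi_\chi$ consist of the functions $\varphi=\sum_qy_q1_{I_q}$, where $y$ is a vertex of this polytope. Points at pairwise distances greater than $1+2\varepsilon$ lie in distinct, non-adjacent cells. So $x\mapsto\varphi((1+2\varepsilon)x)$ is feasible, and (a) follows from (4).

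Let $n_q$ count the $v_i$ in $I_q$, and let $M$ be the double maximum in (b). By linear programming duality, in each window $p+W$ there are nonnegative weights $z_S$ on the stable sets, of total at most $M$, that cover each index $q$ of the window with weight at least $n_q$. Take $\lceil z_S/K^d\rceil$ copies of each $S$. This gives a list of at most $M/K^d+2^{K^d}$ stable sets covering each such $q$ at least $n_q/K^d$ times.

Distinct windows whose corners $p$ are congruent modulo $K+L$ are disjoint and have no adjacencies between them. Their lists can thus be merged term by term. Over all residue classes we obtain at most
$$(K+L)^d\big(M/K^d+2^{K^d}\big)\le(1+\varepsilon)M+C$$
stable sets, where $C=(K+L)^d2^{K^d}$. Each $q$ belongs to $K^d$ windows, so it is covered at least $n_q$ times. Regard these stable sets as colours, and give the points in $I_q$ different colours containing $q$. This colouring is proper.

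*The clique number.* Let $\Phi_\omega$ consist of the indicators of those unions of cells $I_q$, $q\in W$, that have diameter at most $1+2\varepsilon$. Then (a) follows from (2), (4) and (5). The cells occupied by a clique are pairwise adjacent, so they form a translate of one such union. This proves (b). ∎

### 4.2 Proof of Proposition 1.6

As $k(n)\le1/\alpha+1/2$, we may fix $k$ and consider only those $n$ with $k(n)=k$. For them,
$$nr^d<n^{-2/(2k+1)},\qquad\text{and}\qquad nr^d\ge n^{-2/(2k-1)}\ \text{ if }k\ge1 .$$

If $2^j\le n<2^{j+1}$, then $G_n$ is a subgraph of $G(X_1,\dots,X_{2^{j+1}};\rho_j)$, where $\rho_j^d=2^{-j(1+2/(2k+1))}$. A component of this graph with at least $k+2$ vertices contains a point with $k+1$ others within distance $(k+1)\rho_j$. The probability of this is
$$O\big(2^j(2^j\rho_j^d)^{k+1}\big)=O\big(2^{-j/(2k+1)}\big),$$
which is summable in $j$. So eventually every component of $G_n$ has at most $k+1$ vertices.

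For $k\ge1$, apply Lemma 3.2 with $g=\varphi_0$, and Poissonise, in both steps with $\varepsilon=\frac12$. We get $\Omega(r^{-d})$ disjoint balls of radius $r/2$ whose point counts are independent Poisson variables with means $\Theta(nr^d)=O(1)$. Each ball holds $k$ points with probability $\Omega((nr^d)^k)$. Therefore
$$\mathbb P(\omega(G_n)<k)\le e^{-\Omega(n(nr^d)^{k-1})}+e^{-\Omega(n)}\le e^{-\Omega(n^{1/(2k-1)})}.$$
So eventually $k\le\omega(G_n)\le\chi(G_n)\le k+1$, the first inequality being trivial for $k=0$. If $\chi(G_n)=k+1$, some component on at most $k+1$ vertices needs $k+1$ colours and is therefore complete. Hence $\chi(G_n)=\omega(G_n)$ in either case. ∎

### 4.3 Proof of Theorem 1.5

It suffices to prove the bounds with factors $1\pm O(\varepsilon)$, for $\varepsilon\in(0,1)$.

*Lower bounds.* If $\varphi$ is feasible, the vertex weights $\varphi((X_i-x)/r)$ sum to at most 1 on every stable set of $G_n$. Hence $\chi_f(G_n)\ge Z_\varphi(x)$ for all $x$. Also $\omega(G_n)\ge Z_{\varphi_0}(x)$. Now apply Lemma 3.3 to $\varphi_0$ and to the finitely many functions of Lemma 2.3.

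*Upper bounds.* By (3),
$$F(n,r):=\lambda f_\chi(\tau)=\sup_{\varphi\in\mathcal F}\,\inf_{s>0}\frac{\ln n+\sigma nr^d\Lambda_\varphi(s)}{s}. \tag{10}$$
Apply Lemma 4.1 to the points $X_i/r$, and Lemma 3.1 to each member of $\Phi_\chi$. For all $n\ge2$ and $r>0$, we find that
$$\chi(G(X_1,\dots,X_n;r))\le(1+2\varepsilon)^{d+2}F(n,r)+C+2 \tag{11}$$
except with probability $O(n^{-\varepsilon})$, uniformly in $r$.

Let $\theta=1+\varepsilon$. Since $\sum_jj\theta^{-\varepsilon j}<\infty$, almost surely (11) holds at all but finitely many of the pairs $(\lfloor\theta^j\rfloor,\theta^{-i})$ with $0\le i\le2j$. When $n$ is large and $n^{-2}\le r\le1$, one such pair $(\tilde n,\tilde r)$ satisfies $n\le\tilde n\le\theta n$ and $r\le\tilde r\le\theta r$. Its graph contains $G_n$, and (10) shows that $F(\tilde n,\tilde r)\le\theta^{d+1}F(n,r)$. This gives the required bound for $r\ge n^{-2}$. For $r<n^{-2}$, Proposition 1.6 with $\alpha=1$ gives $\chi(G_n)\le2$ eventually.

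The argument for $\omega$ is the same, with $\Phi_\omega$ in place of $\Phi_\chi$ and with $\varphi=\varphi_0$ in (10). ∎

### 4.4 Completing the proofs

Part 1 of Theorems 1.1 and 1.2 is contained in Proposition 1.6. In part 2 we have $\tau\to0$, so (6) and (7) give
$$\lambda f_\chi(\tau)\sim\lambda f_\omega(\tau)\sim\frac{\ln n}{\ln(1/\tau)}\sim\frac{\ln n}{\ln\big(\frac{\ln n}{nr^d}\big)} .$$
This tends to infinity because $nr^d\gg n^{-\varepsilon}$ for all $\varepsilon>0$. In parts 3 and 4, both $\lambda f_\chi(\tau)$ and $\lambda f_\omega(\tau)$ are at least $w_0\lambda\to\infty$.

In all three parts, then, Theorem 1.5 gives $\chi(G_n)\sim\lambda f_\chi(\tau)$ and $\omega(G_n)\sim\lambda f_\omega(\tau)$ a.s. The continuity and the limits established in Section 2 turn these into the stated formulae. ∎

## 5. Proof of Theorem 1.3

If $\delta=1$ then $w_0=w_1$, and (7) gives $f_\chi=f_\omega$. From now on let $\delta<1$.

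### 5.1 The two functions agree for small $t$

Put $b=2^d+2/\delta-2$.

**Lemma 5.1.** *If $\varphi$ is feasible and $e^{s/2}\ge b+1$, then $\Lambda_\varphi(s)\le w_0(e^s-1)$.*

**Proof.** Let $V(a)=\operatorname{vol}\{\varphi>a\}$. For $\frac12<a<1$, feasibility puts every point of $\{\varphi>a\}$ within distance 1 of every point of $\{\varphi>1-a\}$. In particular $V(a)\le w_0$ by (2), and so
$$\Delta:=w_0-\int(2\varphi-1)_+=2\int_{1/2}^1(w_0-V(a))\,da\ge0 .$$
We claim that
$$\int\varphi-w_0=\int_{1/2}^1\big(V(a)+V(1-a)-2w_0\big)\,da\le b\int_{1/2}^1(w_0-V(a))\,da=\frac b2\Delta. \tag{12}$$
To prove the inequality, split the range of integration at $m=\max\{\frac12,\sup\varphi\}$.

For $\frac12<a<m$, both level sets are nonempty. Write $V(a)=(1-\beta)^dw_0$ with $\beta\in[0,1]$. By (2),
$$V(1-a)-w_0\le\big((1+\beta)^d-1\big)w_0\le(2^d-1)\beta w_0\le(2^d-1)(w_0-V(a)).$$
So on this range the inequality holds pointwise, even with $2^d-2$ in place of $b$.

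For $m<a<1$ we have $V(a)=0$. Assuming $m<1$, choose $x_0$ with $1-\varphi(x_0)\le2(1-m)$. A well-spread set outside the closed unit ball about $x_0$ stays well-spread when $x_0$ is added. So the restriction of $\varphi/(2(1-m))$ to the outside of this ball is feasible. Lemma 2.2 now gives
$$\int_m^1V(1-a)\,da=\int\min\{\varphi,1-m\}\le(1-m)(\operatorname{vol}(B)+2w_1)=(1-m)(b+2)w_0 .$$
This is the required bound on the remaining range, so (12) holds.

Finally, put $\gamma=e^{s/2}-1\ge b$. The convex function $z\mapsto e^{sz}-1$ on $[0,1]$ lies below its piecewise linear interpolant at $0,\frac12,1$, which is $2\gamma z+\gamma^2(2z-1)_+$. As $e^s-1=2\gamma+\gamma^2$, inequality (12) yields
$$\Lambda_\varphi(s)-w_0(e^s-1)\le2\gamma\Big(\int\varphi-w_0\Big)-\gamma^2\Delta\le\gamma(b-\gamma)\Delta\le0.\qquad∎$$

Suppose that
$$t\le t_*:=\frac1{w_0H((b+1)^2)} .$$
Then $s=s(\varphi_0,t)$ satisfies $e^{s/2}\ge b+1$. Using this $s$ in (3), we get $\xi(\varphi,t)\le\xi(\varphi_0,t)$ for every feasible $\varphi$. Thus $f_\chi=f_\omega$ on $(0,t_*]$.

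### 5.2 Monotonicity of the ratio

**Lemma 5.2.** *Let $\varphi\in\mathcal F$, $w>0$ and $t<t'$. If $\xi(\varphi,t')\le c(w,t')$, then $\xi(\varphi,t)\le c(w,t)$.*

**Proof.** Assume $\int\varphi>0$. Let $s'=s(\varphi,t')$, and let $s>0$ solve $wH(e^s)=1/t$. By Lemma 2.1, the hypothesis says that
$$\frac{1/t'+\Lambda_\varphi(s')}{s'}\le\frac{1/t'+w(e^z-1)}{z}\qquad\text{for all }z>0 .$$

If $s\le s'$, take $z=s$ and add the inequality $(1/t-1/t')/s'\le(1/t-1/t')/s$. The left side becomes at least $\xi(\varphi,t)$, and the right side becomes $c(w,t)$.

If $s>s'$, take $z=s'$ to get $\Lambda_\varphi(s')\le w(e^{s'}-1)$. The convex function $y\mapsto(1+y)^{s/s'}-1$ lies below its chord on $[0,e^{s'}-1]$, so
$$e^{s\varphi}-1\le\frac{e^s-1}{e^{s'}-1}\,(e^{s'\varphi}-1).$$
Integrating gives $\Lambda_\varphi(s)\le w(e^s-1)$, and (3) completes the proof. ∎

By Lemma 2.1, $c(w,t)$ is continuous and strictly increasing in $w$. So by (7) there is a unique $w(t)\in[w_0,w_1]$ with $f_\chi(t)=c(w(t),t)$. Lemma 5.2, applied with $w=w(t')$, shows that $w(t)\le w(t')$ for $t<t'$.

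For fixed $w$, differentiating (1) gives
$$\frac{\partial\ln c(w,t)}{\partial\ln t}=-\frac{H(e^s)}{se^s}=\frac{1-e^{-s}}{s}-1 .$$
The right side is strictly decreasing in $s$, and $s$ is strictly decreasing in $w$. Hence $c(w,t)/c(w_0,t)$ is strictly increasing in $t$ whenever $w>w_0$. For $t<t'$ we conclude that
$$\frac{f_\chi(t')}{f_\omega(t')}\ge\frac{c(w(t),t')}{c(w_0,t')}\ge\frac{c(w(t),t)}{c(w_0,t)}=\frac{f_\chi(t)}{f_\omega(t)},$$
and the second inequality is strict if $f_\chi(t)>f_\omega(t)$.

The ratio $f_\chi/f_\omega$ is continuous, equals 1 on $(0,t_*]$, and tends to $1/\delta>1$. Theorem 1.3 follows with $t_0=\max\{t:f_\chi(t)=f_\omega(t)\}$. ∎

## 6. Proof of Theorem 1.4

Fix a small $\varepsilon>0$, take $C>0$ from Theorem 1.5, and choose $0<\alpha<\varepsilon/C$. By (3), $\lambda f_\omega(\tau)$ is non-decreasing in $r$. By (6), its value at $nr^d=n^{-\alpha}$ tends to $1/\alpha$. So for large $n$ with $nr^d>n^{-\alpha}$ we have $C\le\varepsilon\lambda f_\omega(\tau)\le\varepsilon\lambda f_\chi(\tau)$. For these $n$, Theorem 1.5 determines $\chi$, $\chi_f$ and $\omega$ up to factors $1\pm2\varepsilon$.

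Along the remaining $n$, Proposition 1.6 gives $\omega=\chi_f=\chi$ eventually. There also $\tau\to0$, so $f_\chi(\tau)/f_\omega(\tau)\to1$. Letting $\varepsilon\to0$ along a sequence proves both assertions. ∎

## 7. Concluding remarks

When $\delta<1$, Section 5 gives the explicit bound
$$t_0\ge\frac{2^d}{\operatorname{vol}(B)\,H\big((2^d+2/\delta-1)^2\big)},$$
which is about $0.02$ for the Euclidean plane. We have not tried to optimise it, and it does not answer the request in [8] for the exact value of $t_0$.

Section 5 also shows that $f_\chi(t)=c(w(t),t)$ for a non-decreasing function $w(t)$. To first order, then, the chromatic number in the critical range is the largest number of points in a translate of $r$ times a ball of volume $w(t)$. This volume equals $w_0$ up to $t_0$ and tends to $w_1$ as $t\to\infty$. It would be interesting to determine how fast it does so.

## References

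[1] J.-D. Deuschel and D. W. Stroock. *Large Deviations*. Academic Press, 1989.

[2] P. Erdős and A. Rényi. On a new law of large numbers. *J. Analyse Math.* 23:103–111, 1970.

[3] S. Gerke and C. McDiarmid. Graph imperfection. *J. Combin. Theory Ser. B* 83(1):58–78, 2001.

[4] H. Hudzik and L. Maligranda. Amemiya norm equals Orlicz norm in general. *Indag. Math.* 11(4):573–585, 2000.

[5] J. F. C. Kingman. *Poisson Processes*. Oxford University Press, 1993.

[6] J. Matoušek. *Lectures on Discrete Geometry*. Springer, 2002.

[7] C. McDiarmid. Random channel assignment in the plane. *Random Structures Algorithms* 22(2):187–212, 2003.

[8] C. McDiarmid and T. Müller. On the chromatic number of random geometric graphs. *Combinatorica* 31(4):423–488, 2011. Lemma numbers refer to arXiv:1101.6065.

[9] M. D. Penrose. *Random Geometric Graphs*. Oxford University Press, 2003.
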